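\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rz}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Lt}{\mathsf{L}^2}
\newcommand{\Ho}{\mathsf{H}^1}
\newcommand{\Ct}{\mathsf{C}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\wR}{\mathcal{R}}
\newcommand{\wD}{\mathcal{D}}
\newcommand{\harm}{\mathcal{H}}
\newcommand{\scp}[2]{\langle#1,#2\rangle}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\title[Maxwell compactness for continuous boundaries]
{The Maxwell Compactness Property in Bounded Domains
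with Continuous Boundary and Mixed Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\om\subset\rz^N$ be a bounded domain whose boundary is split into a tangential part $\Gamma_\tau$ and a normal part $\Gamma_\nu$. Suppose that, in bi-Lipschitz charts, the boundary and the interface between the two parts are graphs of functions with moduli of continuity $\mu$ and $\kappa$. We show that the Maxwell compactness property holds for all such configurations if and only if $\mu(t)\kappa(t)/t\to0$ as $t\to0$. For H\"older exponents $\alpha$ and $\beta$ this reads $\alpha+\beta>1$. Away from the interface, continuity of the boundary suffices. In particular, for full boundary conditions the property holds in every bounded domain with continuous boundary. The Maxwell estimate has the exact threshold $\alpha+\beta\geq1$, and in three dimensions weak and strong boundary conditions always agree if and only if $\max\{\alpha,\beta\}=1$. Helmholtz decompositions and a static solution theory follow.
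\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For Maxwell's equations, the role of Rellich's selection theorem is played by a compact embedding of fields with square integrable rotation and divergence. Closed ranges, Fredholm's alternative and the discreteness of the spectrum are all derived from it.

Let $\om\subset\rz^3$ be a bounded domain with boundary $\Gamma$, let $\Gamma_\tau\subset\Gamma$ be relatively open, and put $\Gamma_\nu:=\Gamma\setminus\ol{\Gamma_\tau}$. Given a bounded, symmetric and uniformly positive definite matrix field $\eps$, the Maxwell compactness property asserts that
\begin{equation}\label{MCP}
\big\{E\in\Lt:\rot E,\,\div\eps E\in\Lt,\ \nu\times E|_{\Gamma_\tau}=0,\ \nu\cdot\eps E|_{\Gamma_\nu}=0\big\}\hookrightarrow\Lt(\om)
\end{equation}
is compact.

For full boundary conditions, non-smooth domains were first treated by Weck \cite{weck}. Weber \cite{weber} and Costabel \cite{costabel} gave other proofs in the strong Lipschitz setting. Picard \cite{picard} reached weak Lipschitz domains, and his argument has recently been revisited by Lim, Sprekeler and Waurick \cite{lsw}. Certain non-Lipschitz singularities, notably cusps, were admitted by Witsch \cite{witsch} and by Picard, Weck and Witsch \cite{pww}. Mixed boundary conditions were studied by Jochmann \cite{jochmann} for Lipschitz graphs and by Kuhn \cite{kuhn} for differential forms. Bauer, Pauly and Schomburg proved \eqref{MCP} for weak Lipschitz boundaries and interfaces \cite[Theorem 4.7]{bps} and extended it to all dimensions in \cite{bpsN}; see also Gol'dshtein, Mitrea and Mitrea \cite{gmm} for Lipschitz manifolds. Rellich's theorem, in contrast, needs only a continuous boundary. We know of no earlier proof of \eqref{MCP} in that generality, even for full boundary conditions.

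This paper determines how much continuity is needed. We work with differential forms in $\rz^N$, $N\geq3$. As in \cite{jochmann}, the boundary is locally a graph $x_N=f(x_1,\dots,x_{N-1})$ on which $\Gamma_\tau$ is cut out by $x_1<g(x_2,\dots,x_{N-1})$. As in \cite{bps}, bi-Lipschitz charts are allowed. Near the interface, let $f$ and $g$ have the moduli of continuity $\mu$ and $\kappa$, and set
\begin{equation}\label{Lambda}
\Lambda:=\limsup_{t\to0}\frac{\mu(t)\kappa(t)}{t}.
\end{equation}
Elsewhere $f$ is merely continuous. Our main results, Theorems \ref{main} and \ref{sharp}, say that each property below holds for all such pairs $(\om,\Gamma_\tau)$ \emph{if and only if} the stated condition is met.
\begin{center}
\begin{tabular}{l|c|c}
 & moduli $\mu,\kappa$ & H\"older exponents $\alpha,\beta$\\\hline
compact embedding & $\Lambda=0$ & $\alpha+\beta>1$\\
Maxwell estimate & $\Lambda<\infty$ & $\alpha+\beta\geq1$
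\end{tabular}
\end{center}
The theorems of \cite{bps,bpsN} are the case $\alpha=\beta=1$. The condition $\Lambda=0$ also covers a Lipschitz boundary with any continuous interface, and any continuous boundary with Lipschitz $g$. Without an interface there is no condition at all.

In $\rz^3$ our counterexamples are topological balls in which Rellich's theorem holds, with a Jordan curve as interface, and they are Lipschitz except at one point. Note that the table concerns classes of pairs. It is not a criterion for an individual pair.

The second theorem of \cite{bps}, that weak and strong boundary conditions agree, has a different threshold. It persists if one of $f$, $g$ is Lipschitz (Theorem \ref{ws}) and can fail for any H\"older exponents $\alpha,\beta<1$ (Theorem \ref{wnots}). Our proof of compactness therefore does not pass through it.

Instead of regular potentials we use homotopy operators of small norm. Several ingredients are classical: translating and mollifying in domains with continuous boundary, de Rham's composition of local regularizations \cite{derham}, and McShane's extension formula \cite{mcshane}. For compact homotopy operators on Lipschitz domains see Costabel and McIntosh \cite{cm}. The main new step is a deformation that respects both boundary parts. It is not uniformly Lipschitz, but its homotopy operator is controlled by Hilbert's inequality.

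\section{Notation, preliminaries and outline of the proof}

We write $\Lt(\om)$ for the real square integrable differential forms, with scalar product $\scp{\cdot}{\cdot}$ and norm $\|\cdot\|$. A superscript $q$ fixes the rank. The exterior derivative is $d$, and $\div=\pm\star d\,\star$ is its negative formal adjoint. For $N=3$ and $q=1$ these are the classical $\rot$ and $\div$. A bounded, self-adjoint and uniformly positive operator $\eps$ on the square integrable $q$-forms is called admissible.

The test forms $\Ct_\tau$ are the restrictions to $\om$ of smooth forms with compact support in $\rz^N\setminus\ol{\Gamma_\tau}$, and $\Ct_\nu$ is defined likewise. Following \cite{bps}, the strong spaces are
\[
\sR_\tau:=\text{closure of $\Ct_\tau$ in the graph norm of $d$},\qquad
\sD_\nu:=\text{closure of $\Ct_\nu$ in that of $\div$},
\]
and the weak spaces are
\begin{align*}
\wR_\tau&:=\{E\in\Lt:dE\in\Lt,\ \scp{dE}{\Phi}=-\scp{E}{\div\Phi}\text{ for all }\Phi\in\Ct_\nu\},\\
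\wD_\nu&:=\{H\in\Lt:\div H\in\Lt,\ \scp{\div H}{\Phi}=-\scp{H}{d\Phi}\text{ for all }\Phi\in\Ct_\tau\}.
\end{align*}
Then $\sR_\tau\subset\wR_\tau$, $\sD_\nu\subset\wD_\nu$ and $d\sR_\tau\subset\sR_\tau$. The adjoint of $d|_{\sR_\tau}$ is $-\div|_{\wD_\nu}$, and the adjoint of $d|_{\wR_\tau}$ is $-\div|_{\sD_\nu}$. Hence
\begin{equation}\label{dual}
\sR^q_\tau=\wR^q_\tau\quad\Longleftrightarrow\quad\sD^{q+1}_\nu=\wD^{q+1}_\nu .
\end{equation}
If $E,dE\in\Lt(\om)$, then $E\in\wR_\tau$ means that their extensions by zero satisfy $d(E^0)=(dE)^0$ in $\rz^N\setminus\ol{\Gamma_\nu}$. We put
\[
X^q_\eps:=\sR^q_\tau\cap\eps^{-1}\wD^q_\nu,\qquad
\harm^q_\eps:=\{E\in X^q_\eps:dE=0,\ \div\eps E=0\}.
\]
The space $X^q_\eps$ contains the space $\sR^q_\tau\cap\eps^{-1}\sD^q_\nu$ of \cite{bps,bpsN}. By the \emph{Maxwell estimate} we mean
\begin{equation}\label{ME}
\|E\|\leq c_{\mathsf m}\big(\|dE\|+\|\div\eps E\|\big)\qquad\text{for all }E\in X^q_\eps\text{ with }E\perp_\eps\harm^q_\eps,
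\end{equation}
where $\perp_\eps$ refers to $\scp{\eps\,\cdot}{\cdot}$.

\subsection{Domains with continuous boundary}

A \emph{modulus} is a continuous concave function $\mu:[0,\infty)\to[0,\infty)$ with $\mu(0)=0$ and $\mu(t)\geq t$. It is an increasing bijection, and $\mu(t)/t$ is non-increasing. The requirement $\mu(t)\geq t$ is only a normalization: adding $t$ to $\mu$ and $\kappa$ does not change \eqref{Lambda}. The H\"older exponent $\alpha\in(0,1]$ corresponds to $t^\alpha+t$. We say that $f$ has modulus $\mu$ if $|f(x)-f(y)|\leq c\,\mu(|x-y|)$ for some constant $c$. Every uniformly continuous function on $\rz^n$ has a modulus.

Write $x=(x',x_N)$ and $x'=(x_1,x'')$. For uniformly continuous $f:\rz^{N-1}\to\rz$ let
\[
\Xi:=\{x\in\rz^N:x_N<f(x')\},\qquad\gamma:=\partial\Xi .
\]
Given moduli $\mu,\kappa$, we call $(\Xi,\gamma_\tau)$ a \emph{model pair} in each of these cases:
\begin{itemize}
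\item[\bf(I)] $\gamma_\tau=\emptyset$;
\item[\bf(II)] $\gamma_\tau=\gamma$;
\item[\bf(III)] $\gamma_\tau=\{x\in\gamma:x_1<g(x'')\}$, where $f$ has modulus $\mu$ and $g:\rz^{N-2}\to\rz$ has modulus $\kappa$.
\end{itemize}
As before, $\gamma_\nu:=\gamma\setminus\ol{\gamma_\tau}$.

\begin{defi}
Let $\om\subset\rz^N$ be a bounded domain. The pair $(\om,\Gamma_\tau)$ is of \emph{class $(\mu,\kappa)$} if every point of $\Gamma$ has an open neighbourhood $U$ and a bi-Lipschitz map $\phi$ from $U$ onto an open set $V\subset\rz^N$ such that
\[
\phi(U\cap\om)=V\cap\Xi,\qquad\phi(U\cap\Gamma_\tau)=V\cap\gamma_\tau
\]
for some model pair $(\Xi,\gamma_\tau)$.
\end{defi}

\begin{rem}\label{remclass}
A weak Lipschitz pair in the sense of \cite{bps,bpsN} has charts with $f=g=0$, so it lies in every class. So do $(\om,\emptyset)$ and $(\om,\Gamma)$ whenever $\om$ has a continuous boundary, since only (I) or (II) occurs. Reflecting $x_1$ shows that $(\om,\Gamma_\tau)$ and $(\om,\Gamma_\nu)$ belong to the same classes.
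\end{rem}

We use the transformation theorem in the following form, see \cite{picard,bpsN}. The pull-back $\phi^*$ by a bi-Lipschitz map between open sets is an isomorphism of the $\Lt$-spaces, and $d\phi^*E=\phi^*dE$ whenever $E,dE\in\Lt$. Consequently, cutting off by a Lipschitz function with compact support in a chart and then applying the chart or its inverse preserves $\wR_\tau$. It also preserves $\sR_\tau$. Indeed, a test form is carried to a form on $\rz^N$ with square integrable derivative and compact support away from the closure of the tangential boundary part, and this form can be mollified.

An operator $T$ has \emph{reach} at most $t$ if $1_AT1_B=0$ for all measurable sets $A,B$ with $\dist(A,B)>t$. Such bounds add under composition and pass to weak operator limits.

\subsection{Outline of the proof}

\begin{itemize}
\item We first construct a shear which allows us to slide a model pair across its interface without violating either boundary condition.
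\item The resulting homotopy yields $\id=S+dK+Kd$ on the model, with $S$ locally compact and $\|K\|$ controlled by $\Lambda$.
\item Composing these local formulas gives $\id=T+dK+Kd$ on $\om$ with $T$ compact.
\item Testing this identity with $\eps E$ proves the compact embedding and the Maxwell estimate.
\item Finally, anisotropic rescalings of one fixed configuration show that the conditions on $\Lambda$ are necessary.
\end{itemize}

\section{Homotopy operators}

\subsection{A shear adapted to the interface}

Consider a model pair of type (III). After multiplying $\mu$ and $\kappa$ by constants, we may assume that $f$ and $g$ have these moduli with $c=1$. Suppose $\Lambda<\infty$. For $\delta>0$ set
\[
\ell:=\kappa(\delta),\qquad a:=\sup_{0<t\leq\delta}\frac{\mu(t)\kappa(t)}{t},\qquad\sigma(s):=\kappa^{-1}(s/5).
\]
Then $\ell\leq a$. As $\delta\to0$ we have $\ell\to0$ and $a\to\Lambda$. On the space $\rz\times\rz^{N-1}$ of points $(s,x')$ we introduce
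\[
r:=g(x'')-x_1,\qquad m:=\min\{\ell,|r|+|s|\},\qquad h:=f(x'-se_1)-f(x'),
\]
and the sets
\[
A:=\{0\leq s\leq\ell,\ r\geq0\},\qquad B:=\{0\leq s\leq\ell,\ r\leq-s/2\}.
\]

\begin{lem}\label{shear}
For every $\eta>0$ there is a smooth function $v$ on $\rz\times\rz^{N-1}$ with $|v|\leq3\mu(\ell)$, $m|\nabla v|\leq70a$ and
\[
v\geq h+\sigma(s)-\eta\quad\text{on }A,\qquad v\leq h-\sigma(s)\quad\text{on }B.
\]
\end{lem}

\begin{proof}
Put $h_\pm:=h\pm\sigma(s)$ for $0\leq s\leq\ell$, and note that $|h_\pm|\leq2\mu(\ell)$. Consider a path of length $L$ from $P\in A$ to $Q\in B$. Along it $r$ oscillates by at most $\kappa(L)+L\leq2\kappa(L)$. Since $r(Q)\leq0\leq r(P)$, we get $|r|\leq2\kappa(L)$ on the path. Then $s(Q)\leq-2r(Q)\leq4\kappa(L)$, so $|s|\leq5\kappa(L)$ on the path. In particular $\sigma\leq L\leq\mu(L)$ at both end points. Together with $|h(P)-h(Q)|\leq3\mu(L)$ this gives
\begin{equation}\label{path1}
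h_+(P)-h_-(Q)\leq5\mu(L).
\end{equation}
Moreover $m\leq\min\{\ell,7\kappa(L)\}$ on the path. If $L\leq\delta$, then $\mu(L)\kappa(L)\leq aL$. If $L>\delta$, then $\mu(L)\ell\leq L\mu(\delta)\kappa(\delta)/\delta\leq aL$. In either case
\begin{equation}\label{path2}
\mu(L)\,m\leq7aL\quad\text{on the path}.
\end{equation}

Let $\dist_n$ be the path metric with density $w_n:=\min\{n,35a/m\}$, where $w_n=n$ if $m=0$. By \eqref{path2}, our path has weighted length at least $\min\{nL,5\mu(L)\}$. Hence \eqref{path1} yields
\[
h_+(P)-h_-(Q)\leq\dist_n(P,Q)+\eta_n,\qquad\eta_n:=\sup_{L\geq0}\big(5\mu(L)-nL\big).
\]
Here $\eta_n\to0$, because $\mu(L)\leq\mu(t)(1+L/t)$ for all $t>0$. Fix $n$ with $\eta_n<\eta$ and define
\[
v_n:=\sup_{P\in A}\big(h_+(P)-\dist_n(P,\cdot)\big)-\eta_n .
\]
Then $v_n\geq h_+-\eta_n$ on $A$, $v_n\leq h_-$ on $B$, and $|\nabla v_n|\leq w_n$ almost everywhere. These properties survive truncation at $\pm2\mu(\ell)$. The truncated function is Lipschitz, and $w_n$ is uniformly continuous and bounded away from zero. So a sufficiently fine mollification, lowered by a small constant, has all the required properties.
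\end{proof}

\subsection{Homotopy operators for model pairs}

To deal with interior points we also admit $\Xi=\rz^N$, $\gamma_\tau=\emptyset$ as a model pair of type (I).

\begin{theo}\label{local}
Let $(\Xi,\gamma_\tau)$ be a model pair, with $\Lambda<\infty$ in case {\rm(III)}. For every $\delta>0$ there are bounded operators $S$ and $K$ on $\Lt(\Xi)$, the first preserving the rank and the second lowering it by one, such that:
\begin{itemize}
\item[\bf(i)] $K\sR_\tau\subset\sR_\tau$, and $E=SE+dKE+KdE$ for all $E\in\sR_\tau$.
\item[\bf(ii)] $S1_W$ is compact for every bounded measurable set $W$.
\item[\bf(iii)] As $\delta\to0$, the reaches of $S$ and $K$ tend to zero. Moreover $\limsup\|K\|\leq c\Lambda$ in case {\rm(III)}, and $\|K\|\to0$ in the other cases.
\end{itemize}
\end{theo}

\begin{proof}
We begin with case (III). Below, $c$ is independent of $\delta$ and $\eta$.

\emph{Step 1: the homotopy.}
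With $v$ from Lemma \ref{shear} let
\[
\Phi(s,x)=\Phi_s(x):=\big(x'-se_1,\ x_N+v(s,x')\big),\qquad0\leq s\leq\ell .
\]
Choose $\rho>0$, independent of $\eta$, with $4\kappa(\rho)\leq\ell$ and $4\mu(\rho)\leq\sigma(\ell)$. Let $\varphi\geq0$ be a mollifier supported in the ball of radius $\rho$. Writing $\iota$ for the interior product, define for forms on $\rz^N$
\begin{align*}
H_1E(x)&:=\int_0^{v(0,x')}\iota_{e_N}E(x+te_N)\,dt,&
H_2E&:=\int_0^\ell\big(\iota_{\partial_s}\Phi^*E\big)(s,\cdot)\,ds,\\
H_3E(x)&:=\int\varphi(z)\int_0^1\iota_zE(x+tz)\,dt\,dz,&
JE(x)&:=\int\varphi(z)E(x+z)\,dz .
\end{align*}
By Cartan's homotopy formula, on smooth forms $dH_i+H_id$ equals $\Phi_0^*-\id$, $\Phi_\ell^*-\Phi_0^*$ and $J-\id$ for $i=1,2,3$, respectively. Therefore
\begin{equation}\label{cartan}
\id=S_\eta+dK_\eta+K_\eta d,\qquad S_\eta:=\Phi_\ell^*J,\quad K_\eta:=-(H_1+H_2+\Phi_\ell^*H_3).
\end{equation}
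The values of $S_\eta E$ and $K_\eta E$ at $x$ depend only on $E$ on the \emph{track} of $x$. By this we mean the union of the segment from $x$ to $\Phi_0(x)$, the curve $s\mapsto\Phi_s(x)$, and the closed ball of radius $\rho$ about $\Phi_\ell(x)$. Thus both operators have reach at most $c\mu(\ell)$.

\emph{Step 2: estimates.}
Clearly $\|H_1\|\leq3\mu(\ell)$ and $\|H_3\|\leq\rho\leq\ell$. The differential $dv$ enters $\Phi^*E$ only through $dx_N$, hence at most once in each wedge product. Since $m\leq\ell\leq a$, we obtain for every rank
\[
|\Phi^*E|\leq c\,(1+|\nabla v|)\,|E|\circ\Phi\leq c\,\frac{a}{m}\,|E|\circ\Phi .
\]
The map $\Phi_\ell$ preserves volume and $m=\ell$ for $s=\ell$. So $\|\Phi_\ell^*\|\leq ca/\ell$ and $\|\Phi_\ell^*H_3\|\leq ca$.

For $H_2$, fix $x''$ and use $r=g(x'')-x_1$ as a coordinate in place of $x_1$. Let $e(r)$ be the $\Lt$-norm of $E(x',\cdot)$ on the line. Because $v$ does not depend on $x_N$, Minkowski's inequality gives
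\begin{align*}
\|H_2E(x',\cdot)\|_{\Lt(\rz)}
&\leq ca\int_0^\ell\Big(\frac1\ell+\frac1{|r|+s}\Big)e(r+s)\,ds\\
&\leq\frac{ca}{\ell}\int_0^\ell e(r+s)\,ds+2ca\int_\rz\frac{e(r')}{|r|+|r'|}\,dr' .
\end{align*}
Here we used $|r|+|r+s|\leq2(|r|+s)$. Hilbert's inequality \cite[Chapter IX]{hlp} states that the kernel $1/(r+r')$ defines an operator of norm $\pi$ on $\Lt(0,\infty)$. Hence the right-hand side has $\Lt(dr)$-norm at most $ca\|e\|_{\Lt(\rz)}$. Squaring and integrating over $x''$ gives $\|H_2\|\leq ca$. Altogether
\begin{equation}\label{Kbound}
\|K_\eta\|\leq c\big(a+\mu(\ell)\big),\qquad\|\Phi_\ell^*\|\leq ca/\ell .
\end{equation}

\emph{Step 3: the boundary conditions.}
Let $Z:=\{x:r(x')\geq0,\ x_N\geq f(x')\}$. This set is closed, $Z\cap\ol\Xi=\ol{\gamma_\tau}$, and $\{r\geq0\}\subset\Xi\cup Z$. We claim:
\begin{itemize}
\item[(a)] the track of any $x\in\Xi$ lies in $\Xi\cup Z$;
\item[(b)] the track of any $x\in Z$ lies within distance $\eta$ of $Z$.
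\end{itemize}
Put $y:=\Phi_s(x)$, so that $r(y')=r(x')+s$. If $x\in\Xi$, then either $r(y')\geq s/2$, or $(s,x')\in B$ and hence $y_N<f(y')-\sigma(s)$. If $x\in Z$, then $(s,x')\in A$, so $r(y')\geq s$ and $y_N\geq f(y')+\sigma(s)-\eta$. This proves both claims for the curve. The case $s=0$ also settles the vertical segment. On the final ball, $r$ and $y_N-f(y')$ differ from their values at the centre by at most $2\kappa(\rho)\leq\ell/2$ and $2\mu(\rho)\leq\sigma(\ell)/2$, respectively. This proves (a) and (b).

Let $E\in\Ct_\tau$. Multiplying by a cut-off function equal to one near $\ol\Xi\cap\supp E$, we may represent $E$ by a smooth compactly supported form on $\rz^N$ which vanishes near $Z$. On $\Xi\cup Z$, this form and its derivative agree with the zero extensions of $E|_\Xi$ and $dE|_\Xi$. We now regard $K_\eta$ and $S_\eta$ as operators on $\Lt(\Xi)$, by zero extension and restriction. By (a), this does not change $K_\eta E$, $K_\eta dE$ or $S_\eta E$ in $\Xi$. If $\eta<\dist(\supp E,Z)$, then by (b) and continuity the smooth form $K_\eta E$ vanishes near $Z$. So for small $\eta$,
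\begin{equation}\label{approx}
K_\eta E\in\Ct_\tau,\qquad dK_\eta E=E-S_\eta E-K_\eta dE\quad\text{in }\Xi .
\end{equation}

\emph{Step 4: the limit $\eta\to0$.}
By \eqref{Kbound}, along some sequence $\eta\to0$ the operators $K_\eta$ and $1_\Xi\Phi_\ell^*$ have weak operator limits $K$ and $P$. Put $S:=PJ$. The graph of $d|_{\sR_\tau}$ is weakly closed, so \eqref{approx} gives (i) for $E\in\Ct_\tau$. By density, (i) holds for all $E\in\sR_\tau$. Since $J1_W$ is a Hilbert--Schmidt operator, (ii) holds. Finally, (iii) follows from Step 1 and \eqref{Kbound}.

In case (I) take $\Phi_s(x):=x-se_N$ and $Z:=\emptyset$. In case (II) take $\Phi_s(x):=x+se_N$ and $Z:=\rz^N\setminus\Xi$. Let $\ell:=\delta$ and $H_1:=0$, and choose $\rho<\ell/2$ so small that $f$ varies by less than $\ell/2$ over distances up to $\rho$. Then (a) and (b) hold with $\eta=0$, and \eqref{cartan} defines the operators directly, with $\|K\|\leq2\delta$.
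\end{proof}

\section{The compact embedding}

Throughout this section $(\om,\Gamma_\tau)$ is a pair of class $(\mu,\kappa)$.

\subsection{A global homotopy formula}

\begin{lem}\label{global}
If $\Lambda<\infty$, there are a compact operator $T$ and a bounded operator $K$ on $\Lt(\om)$ such that $K\sR_\tau\subset\sR_\tau$ and
\[
E=TE+dKE+KdE\qquad\text{for all }E\in\sR_\tau .
\]
If $\Lambda=0$, then for every $\eta>0$ they can be chosen so that $K$ is the sum of a compact operator and an operator of norm less than $\eta$.
\end{lem}

\begin{proof}
Cover $\ol\om$ by open sets $O_1,\dots,O_n$, each relatively compact in the domain $U_k$ of a chart $\phi_k$. For interior points we use balls in $\om$ and the identity. Fix $\chi_k,\tilde\chi_k\in C_c^\infty(U_k)$ and $t>0$ such that $\chi_k=1$ on the $t$-neighbourhood $O_k'$ of $O_k$ and $\tilde\chi_k=1$ near $\supp\chi_k$. Take $K_k,S_k$ from Theorem \ref{local} and put, on $U_k\cap\om$,
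\[
K_k'E:=\phi_k^*K_k(\phi_k^{-1})^*(\tilde\chi_kE),\qquad S_k'E:=\phi_k^*S_k(\phi_k^{-1})^*(\tilde\chi_kE).
\]
Let $\delta$ be so small that terms containing $d\tilde\chi_k$ do not reach $\supp\chi_k$. Then $E=S_k'E+dK_k'E+K_k'dE$ near $\supp\chi_k$ for $E\in\sR_\tau$. The operator $L_k:=\chi_kK_k'$ preserves $\sR_\tau$, and on this space
\[
\id-dL_k-L_kd=T_k:=(1-\chi_k)+\chi_kS_k'-d\chi_k\wedge K_k' .
\]
The right-hand side shows that $T_k$ is bounded on $\Lt(\om)$ and that $1_{O_k'}T_k$ is compact. The left-hand side shows that $T_k$ preserves $\sR_\tau$ and commutes with $d$. Telescoping gives the asserted identity with
\[
T:=T_n\cdots T_1,\qquad K:=\sum_{k=1}^nL_kT_{k-1}\cdots T_1 .
\]
For small $\delta$, each $T_k$ has reach less than $t/n$. Then
\[
1_{O_k}T=1_{O_k}T_n\cdots T_{k+1}\,(1_{O_k'}T_k)\,T_{k-1}\cdots T_1
\]
is compact for every $k$, and so $T$ is compact.

If $\Lambda=0$, then $\|K_k'\|\to0$ as $\delta\to0$, while the charts and cut-off functions stay fixed. Modulo compact operators, $T_k$ equals $(1-\chi_k)-d\chi_k\wedge K_k'$, which is bounded uniformly for small $\delta$. Since $\|L_k\|\to0$, the last assertion follows.
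\end{proof}

\subsection{The compact embedding and the Maxwell estimate}

\begin{theo}\label{main}
Let $0\leq q\leq N$ and let $\eps$ be admissible.
\begin{itemize}
\item[\bf(i)] If $\Lambda=0$, the embeddings
\[
\sR^q_\tau\cap\eps^{-1}\wD^q_\nu\hookrightarrow\Lt(\om),\qquad
\wR^q_\tau\cap\eps^{-1}\sD^q_\nu\hookrightarrow\Lt(\om)
\]
are compact. In particular, so is $\sR^q_\tau\cap\eps^{-1}\sD^q_\nu\hookrightarrow\Lt(\om)$.
\item[\bf(ii)] If $\Lambda<\infty$, then $\harm^q_\eps$ is finite dimensional and \eqref{ME} holds.
\end{itemize}
\end{theo}

\begin{proof}
For $E\in X^q_\eps$ we have $KE\in\sR_\tau$ and $\eps E\in\wD_\nu$. Hence Lemma \ref{global} gives
\begin{equation}\label{key}
\scp{\eps E}{E}=\scp{\eps E}{TE}+\scp{\eps E}{KdE}-\scp{\div\eps E}{KE}.
\end{equation}

(i) Let $E_j\rightharpoonup0$ in $X^q_\eps$. Then $E_j$, $dE_j$ and $\div\eps E_j$ are bounded and tend weakly to zero in $\Lt$. So the contributions of $T$ and of the compact part of $K$ to \eqref{key} vanish in the limit. This leaves $\limsup\scp{\eps E_j}{E_j}\leq c\eta$, with $c$ independent of $\eta$. As $\eta>0$ is arbitrary, $E_j\to0$ in $\Lt$. The second embedding follows from the first, applied to $\star\eps E$, the pair $(\om,\Gamma_\nu)$ and the admissible operator $\star\eps^{-1}\star^{-1}$.

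(ii) If either assertion fails, there are $E_j\in X^q_\eps$ with
\[
\|E_j\|=1,\qquad E_j\rightharpoonup0,\qquad dE_j\to0,\qquad\div\eps E_j\to0 .
\]
In the first case take an orthonormal sequence in $\harm^q_\eps$. In the second take a weakly convergent normalized sequence violating \eqref{ME}. Its limit both lies in $\harm^q_\eps$ and is $\eps$-orthogonal to it, hence is zero. Now the right-hand side of \eqref{key} tends to zero, a contradiction.
\end{proof}

By Remark \ref{remclass}, part (i) applies to every bounded domain with continuous boundary if $\Gamma_\tau=\Gamma$ or $\Gamma_\tau=\emptyset$.

\subsection{Weak and strong boundary conditions}

\begin{theo}\label{ws}
Let $E\in\wR_\tau$. Suppose that each point of $\Gamma\cap\supp E$ has a chart of type {\rm(I)}, of type {\rm(II)}, or of type {\rm(III)} with $f$ or $g$ Lipschitz. Then $E\in\sR_\tau$. If all points of $\Gamma$ have such charts, then $\wR_\tau=\sR_\tau$ and $\wD_\nu=\sD_\nu$.
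\end{theo}

\begin{proof}
By a partition of unity we may assume that $E$ is a compactly supported form on a model pair, extended by zero. Below, $s>0$ tends to zero.

In case (I), the translate $E(\cdot-se_N)$ has a square integrable derivative near $\ol\Xi$. In case (II), the translate $E(\cdot+se_N)$ has a square integrable derivative on $\rz^N$ and compact support in $\Xi$. Mollification finishes both cases.

In case (III) with Lipschitz $f$, a bi-Lipschitz shear reduces matters to $f=0$. The form $F:=E(\cdot-se_1)$ has a square integrable derivative off $\ol{\gamma_\nu}+se_1$, a set at positive distance from $\ol{\gamma_\tau}$. Choose a smooth $\theta$ equal to one near $\ol{\gamma_\tau}$ and to zero near $\ol{\gamma_\nu}+se_1$. Then $\theta F$ is approximated as in case (II). The form $(1-\theta)F$ is approximated as in case (I), by forms vanishing near $\ol{\gamma_\tau}$. So $F\in\sR_\tau$, and $F\to E$ in the graph norm.

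In case (III) with Lipschitz $g$, a shear reduces matters to $g=0$, and $f$ remains uniformly continuous. Now $E$ has a square integrable derivative on the half-space $\{x_1<0\}$. So its pull-back $F$ under $x\mapsto(-|x_1|,x'',x_N)$ has one on $\rz^N$. Since $F=0$ for $x_N>f(-|x_1|,x'')$, the translate $F(\cdot+se_N)$ vanishes near $\ol{\gamma_\tau}$. Mollifying it shows $F|_\Xi\in\sR_\tau$. The remainder $E-F$ vanishes for $x_1<0$. If $s'>0$ is small enough in terms of $s$, then $(E-F)(\cdot-se_N-s'e_1)$ has a square integrable derivative near $\ol\Xi$ and vanishes for $x_1<s'$. Mollifying again shows $(E-F)|_\Xi\in\sR_\tau$.

The last assertion follows from \eqref{dual}.
\end{proof}

\section{Counterexamples}

In this section $\eps=\id$, and we drop the subscript $\eps$. Given compactly supported continuous functions $f\geq0$ on $\rz^2$ and $g$ on $\rz$, fix a large $L$ and let
\[
\om:=\{x\in\rz^3:|x_1|,|x_2|<L,\ -L<x_3<f(x')\}.
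\]
Let $\Gamma_\tau$ be given by $x_1<g(x_2)$ on the top face and by $x_1<0$ on the rest of $\Gamma$. We call this the \emph{box pair} of $f$ and $g$. It is of class $(\mu,\kappa)$ if $f$ and $g$ have these moduli. The set $\ol\om$ is a topological ball, the interface is a Jordan curve, and Rellich's theorem holds in $\om$.

\subsection{Necessity of the conditions on $\Lambda$}

\begin{theo}\label{sharp}
Let $N\geq3$ and let $\mu,\kappa$ be moduli with $\Lambda>0$. There is a pair of class $(\mu,\kappa)$ in $\rz^N$ such that, for all $1\leq q\leq N-1$, the embedding $X^q\hookrightarrow\Lt(\om)$ is not compact and, if $\Lambda=\infty$, the estimate \eqref{ME} fails.

For $N=3$ it is a box pair which is Lipschitz except at one point, and $X^1=\sR^1_\tau\cap\sD^1_\nu$.
\end{theo}

We use the following test.

\begin{lem}\label{test}
Let $E_j\in\Ct^k_\tau$ and $F_j\in\Ct^{k+1}_\nu$ be such that $(dE_j)$ and $(\div F_j)$ are orthogonal sequences of non-zero forms. Put
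\[
a_j:=\frac{|\scp{dE_j}{F_j}|}{\|dE_j\|\,\|\div F_j\|},
\]
and let $q\in\{k,k+1\}$. If \eqref{ME} holds, then $(a_j)$ is bounded. If $X^q\hookrightarrow\Lt(\om)$ is compact, then $a_j\to0$.
\end{lem}

\begin{proof}
Let $q=k$, and let $\hat E_j$ be the projection of $E_j/\|dE_j\|$ onto the orthogonal complement of the kernel of $d|_{\sR_\tau}$. Then $\hat E_j\in X^k$, $\div\hat E_j=0$, $\|d\hat E_j\|=1$ and $\hat E_j\perp\harm^k$. Integration by parts gives $a_j=|\scp{\hat E_j}{G_j}|$, where $G_j:=\div F_j/\|\div F_j\|$ is an orthonormal sequence. Under \eqref{ME}, the sequence $(\hat E_j)$ is bounded in $X^k$, so $(a_j)$ is bounded.

A compact embedding implies \eqref{ME}, since it excludes the sequence in the proof of Theorem \ref{main}(ii). In that case $(\hat E_j)$ is relatively compact in $\Lt$, and $G_j\rightharpoonup0$ gives $a_j\to0$. For $q=k+1$, exchange the roles of $d|_{\sR_\tau}$ and its adjoint.
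\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{Step 1: a reference configuration in $\rz^3$.}
Let $g_0(y):=4\sin(\pi y/2)$ for $|y|\leq4$ and $g_0(y):=0$ otherwise. Choose smooth functions of one variable, with compact support in the intervals indicated:
\begin{itemize}
\item $\zeta$ in $(-1,3)$, with $0\leq\zeta\leq1$ and $\zeta=1$ near $\{y\in(-1,3):g_0(y)\geq-3\}\supset[0,2]$;
\item $\tilde\zeta$ in $(-1,3)$, with $\tilde\zeta=1$ near $\supp\zeta$;
\item $b$ in $(-3,-1)$, with $0\leq b\leq1$ and $b=1$ on $[-\frac52,-\frac32]$;
\item $p_1$ in $(-\frac52,-\frac32)$, with $\int p_1=1$;
\item $p$ in $(-\frac52,6)$, with $p'=p_1$ on $(-\infty,5]$, so that $p=1$ on $[-\frac32,5]$;
\item $\lambda$ in $(-2,2)$, with $\lambda=1$ near $[0,1]$, and $\theta$ in $(0,2)$, with $\theta=1$ near $1$.
\end{itemize}
Let $(\Xi_0,\gamma_\tau)$ be the model pair defined by $g_0$ and the two ridges
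\[
f_0(x'):=b(x_1)\zeta(x_2)+b(-x_1)\zeta(-x_2).
\]
The rotation $I(x):=(-x_1,-x_2,x_3)$ preserves $\Xi_0$ and exchanges $\gamma_\tau$ and $\gamma_\nu$. Define
\[
E_0:=d\big(p(x_1)\zeta(x_2)\lambda(x_3)\big)-p_1(x_1)\tilde\zeta(x_2)\theta(x_3)\,dx_1,\qquad H_0:=I^*E_0 .
\]

We check that $E_0$ vanishes near each $x\in\ol{\gamma_\tau}$. Since $x_1\leq4$ and $0\leq x_3\leq1$, near $x$ we have
\[
E_0=p\,\zeta'\,dx_2+p_1(\zeta-\tilde\zeta\theta)\,dx_1 .
\]
This vanishes near $x$ if $x_1<-\frac52$ or $x_2\notin(-1,3)$. Otherwise $g_0(x_2)\geq x_1>-3$, so $\zeta=\tilde\zeta=1$ near $x_2$. Then either $x_1\notin\supp p_1$, or $x_3=f_0(x')=1$ and $\theta=1$ near $x_3$. In both cases $E_0=0$ near $x$. By symmetry, $H_0$ vanishes near $\ol{\gamma_\nu}$.

If $x\in\Xi_0$, $x_1\in\supp p_1$ and $x_3\in\supp\theta$, then $0<x_3<\zeta(x_2)$, so $\tilde\zeta=1$ near $x_2$. Consequently
\begin{equation}\label{dE0}
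dE_0=p_1(x_1)\theta'(x_3)\,dx_1\wedge dx_3\quad\text{in }\Xi_0 .
\end{equation}
On the support of this form in $\Xi_0$ we have $H_0=d\big(\zeta(-x_2)\big)$. The derivative of $y\mapsto\zeta(-y)$ is supported in $(-3,-2)\cup(0,1)$. For $0<x_3<1$, the set $\{\zeta>x_3\}$ misses the first of these intervals and contains the second. Hence
\begin{equation}\label{link}
\Big|\int_{\Xi_0}dE_0\wedge H_0\Big|=\Big|\int p_1\Big|\;\Big|\int_0^1\theta'\Big|\;|\zeta(-1)-\zeta(0)|=1 .
\end{equation}

\emph{Step 2: rescaling.}
Choose $\delta_j>0$ with $\delta_{j+1}\leq\delta_j/4$ such that $t_j:=\mu(\delta_j)$ and $\ell_j:=\kappa(\delta_j)$ satisfy $t_j\ell_j/\delta_j\to\Lambda$. Put
\[
f(x'):=\sum_{j\geq1}t_jf_0\Big(\frac{x_1}{\ell_j},\frac{x_2}{\delta_j}-10\Big),\qquad
g(x_2):=\sum_{j\geq1}\ell_jg_0\Big(\frac{x_2}{\delta_j}-10\Big).
\]
The $j$-th terms are supported in the disjoint slabs $6\delta_j\leq x_2\leq14\delta_j$. Since $\ell_j\geq\delta_j$, over a distance $s$ the $j$-th term of $f$ changes by at most
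\[
c\,\mu(\delta_j)\min\{1,s/\delta_j\}\leq c\,\mu(s).
\]
At most two terms contribute to any difference of two values of $f$. So $f$ has modulus $\mu$, and likewise $g$ has modulus $\kappa$. Their box pair is of class $(\mu,\kappa)$ and is Lipschitz away from the origin.

Let $E_j$ and $H_j$ be the pull-backs of $E_0$ and $H_0$ under
\[
x\mapsto(x_1/\ell_j,\ x_2/\delta_j-10,\ x_3/t_j).
\]
Then $E_j\in\Ct_\tau$ and $H_j\in\Ct_\nu$, and both are supported in the $j$-th slab. By \eqref{dE0}, $dE_0$ and $dH_0$ are multiples of $dx_1\wedge dx_3$ in $\Xi_0$. Together with \eqref{link} this yields
\[
\|dE_j\|^2=\|dH_j\|^2=c\,\frac{\ell_j\delta_jt_j}{(\ell_jt_j)^2},\qquad\Big|\int_\om dE_j\wedge H_j\Big|=1 .
\]
With $F_j:=\star H_j$ we obtain $a_j=c^{-1}t_j\ell_j/\delta_j\to c^{-1}\Lambda$. Lemma \ref{test} proves the first assertion for $N=3$.

\emph{Step 3: the identity $\wD^1_\nu=\sD^1_\nu$.}
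By \eqref{dual} it suffices to show that every $u\in\wR^0_\tau$ lies in $\sR^0_\tau$. Take smooth functions $0\leq\chi_s\leq1$ which vanish near the origin, equal one for $|x|\geq s$, and satisfy $|\nabla\chi_s|\leq c/s$. Then $\|\nabla\chi_s\|\to0$ as $s\to0$, and $\chi_su\in\sR^0_\tau$ by Theorem \ref{ws}. The space $\sR^0_\tau$ is stable under the truncation $u\mapsto u_M$ at $\pm M$. Thus $\chi_su_M=\chi_s(\chi_{s'}u)_M\in\sR^0_\tau$, where $s'$ is sufficiently small. Let $s\to0$ and then $M\to\infty$.

\emph{Step 4: higher dimensions.}
Let $\mathbb T$ be the torus of dimension $N-3$, with angles $y_i$. By repeated rotation, the product of a large ball in $\rz^3$ with $\mathbb T$ embeds smoothly into $\rz^N$. The image of $(\om\times\mathbb T,\Gamma_\tau\times\mathbb T)$ is of class $(\mu,\kappa)$. For $1\leq k\leq N-2$ use the forms
\[
E_j\wedge dy_1\wedge\dots\wedge dy_{k-1},\qquad\star\big(H_j\wedge dy_k\wedge\dots\wedge dy_{N-3}\big).
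\]
As the $dy_i$ are closed, the new quotients $a_j$ are comparable to the old ones. Lemma \ref{test} now covers all $1\leq q\leq N-1$.
\end{proof}

\subsection{Weak and strong boundary conditions can differ}

Theorem \ref{main} imposes one of the two boundary conditions in the strong sense. The next result, for $\beta>1/2$, shows that this cannot be avoided.

\begin{theo}\label{wnots}
For every $0<\beta<1$ there is a box pair with $\beta$-H\"older functions $f$ and $g$ such that $\sR^0_\tau$ has infinite codimension in $\wR^0_\tau$. Moreover, $\wR^1_\tau\cap\wD^1_\nu$ contains an infinite dimensional space of fields with vanishing rotation and divergence, so it is not compactly embedded into $\Lt(\om)$.
\end{theo}

\begin{proof}
\emph{Step 1: the pair.}
We use a self-affine set of Bedford--McMullen type, cf.\ \cite{mcmullen}. Choose an integer $k$ with $b:=k^{1/\beta}\geq4k$. Let $C$ be the set of all $y=\sum_{j\geq1}n_jb^{-j}$ with digits $n_j\in\{0,\dots,2k-1\}$, and put
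\[
g_*(y):=\sum_{j\geq1}(n_j\bmod k)\,k^{-j}.
\]
Fixing the first $j$ digits splits $C$ into $(2k)^j$ pieces of level $j$. Their diameters are at most $b^{-j}/2$, and their mutual distances are at least $b^{-j}/2$. Hence $g_*$ is $\beta$-H\"older with constant $2k$. Extend it to $\rz$ with the same constant, and set
\begin{gather*}
\varrho(x'):=g_*(x_2)-x_1,\qquad e(x_2):=56k\,\dist(x_2,C)^\beta,\\
g:=g_*-2e,\qquad f:=\max\{0,\varrho-e\}.
\end{gather*}
Cut off $f$ and $g$ far away from $A:=\{(g_*(y),y,0):y\in C\}$ and form the box pair. The set $A$ lies on the interface. At points of $\Gamma_\tau$ near $A$ we have $\varrho>2e$, and hence $x_3=f>\varrho/2$.

\emph{Step 2: functions in $\wR^0_\tau$.}
Take a smooth $0\leq\varphi\leq1$, equal to one on $[-4k,4k]$ and supported in $[-5k,5k]$. In each piece $Q$ of level $j\geq1$ pick a point $y_Q$. Define on $\om$
\[
z_j(x):=\varphi\big(k^j(g_*(y_Q)-x_1)\big)\min\{1,2k^{j+1}x_3^+\}\quad\text{if }\dist(x_2,Q)<b^{-j}/4,
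\]
and $z_j(x):=0$ if there is no such $Q$. In the first case $|g_*(x_2)-g_*(y_Q)|\leq2k^{1-j}$. So $z_j(x)\neq0$ implies
\[
0<x_3<f\leq\varrho\leq7k^{1-j}\qquad\text{and}\qquad e<\varrho .
\]
These inequalities force $\dist(x_2,C)<b^{-j}/8$. Thus $z_j$ is locally Lipschitz in $\om$, with $|\nabla z_j|\leq ck^j$, and it is non-zero on a set of volume at most $c(2k)^jb^{-j}k^{-2j}$. Therefore $\|z_j\|_{\Ho}^2\leq c\,2^{-j}$, and $z:=\sup_jz_j\in\Ho(\om)$.

By Step 1, $z_j=1$ near every point of $\Gamma_\tau$ close to $A$ at which $k^{-j-1}<\varrho\leq k^{-j}$. Let $\chi$ be smooth and supported in a sufficiently small neighbourhood of $A$. Then $u_\chi:=\chi(1-z)$ vanishes near each point of $\Gamma_\tau$, so $u_\chi\in\wR^0_\tau$. On the box $\om_-:=\om\cap\{x_3<0\}$ we have $u_\chi=\chi$.

\emph{Step 3: a trace on $A$.}
Let $\omega$ be the probability measure on $A$ for which the digits are independent and uniformly distributed. Then $x_1$ is uniformly distributed on $[0,1]$ and is independent of the numbers $\lfloor n_j/k\rfloor\in\{0,1\}$. A ball of radius $t<b^{-j}/4$ determines the first $j$ of these numbers, so its measure is at most $2^{1-j}t$. Hence all balls of radius $t$ have measure at most $ct^{1+\log2/\log b}$. It follows that $\omega$ has finite Newtonian energy, that is, $\omega\in\mathsf H^{-1}(\rz^3)$.

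Consequently, restriction to $A$ extends to a bounded map $\Ho(\om_-)\to\mathsf L^1(\omega)$. This map annihilates $\sR^0_\tau$, because test functions vanish near $A\subset\ol{\Gamma_\tau}$. It sends $u_\chi$ to $\chi|_A$, and these restrictions span an infinite dimensional space. This proves the first assertion.

By Rellich's theorem, $\nabla\sR^0_\tau$ is closed. By the above, it has infinite codimension in $\nabla\wR^0_\tau\subset\wR^1_\tau$. Its orthogonal complement in $\nabla\wR^0_\tau$ consists of irrotational and solenoidal fields in $\wR^1_\tau\cap\wD^1_\nu$.
\end{proof}

\section{Applications}

Let $(\om,\Gamma_\tau)$ be of class $(\mu,\kappa)$ with $\Lambda<\infty$, and let $\eps$ be admissible. The arguments of \cite[Section 5]{bps} now carry over.

\subsection{Helmholtz decompositions}

\begin{theo}\label{helm}
The ranges $d\sR^q_\tau$ and $\div\wD^q_\nu$ are closed for every $q$. The space of square integrable $q$-forms is the $\eps$-orthogonal sum
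\[
d\sR^{q-1}_\tau\oplus_\eps\harm^q_\eps\oplus_\eps\eps^{-1}\div\wD^{q+1}_\nu .
\]
\end{theo}

\begin{proof}
If $E\in\sR^q_\tau$ is orthogonal to the kernel of $d|_{\sR_\tau}$, then $E\in\wD^q_\nu$, $\div E=0$ and $E\perp\harm^q_{\id}$. Theorem \ref{main}(ii) gives $\|E\|\leq c_{\mathsf m}\|dE\|$. So $d|_{\sR_\tau}$ has closed range, and hence so has its adjoint. The first and third summands are $\eps$-orthogonal because $dd=0$. Their common $\eps$-orthogonal complement is $\harm^q_\eps$.
\end{proof}

\subsection{Static solution theory}

Let $\pi$ be the $\eps$-orthogonal projector onto $\harm^q_\eps$.

\begin{theo}
The map
\[
X^q_\eps\to d\sR^q_\tau\times\div\wD^q_\nu\times\harm^q_\eps,\qquad E\mapsto(dE,\ \div\eps E,\ \pi E)
\]
is a topological isomorphism. If $\Lambda=0$, its inverse is compact as a map into $\Lt(\om)$.
\end{theo}

\begin{proof}
Let data $(dF,\div\eps G,H)$ be given, with $F\in\sR^q_\tau$, $\eps G\in\wD^q_\nu$ and $H\in\harm^q_\eps$. A preimage is obtained by adding to $H$ the third component of $F$ and the first component of $G$ in the decomposition of Theorem \ref{helm}. Uniqueness and continuous dependence follow from \eqref{ME}, applied to $E-\pi E$. Compactness follows from Theorem \ref{main}(i).
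\end{proof}

\begin{thebibliography}{99}

\bibitem{bps}
S.~Bauer, D.~Pauly, and M.~Schomburg.
The Maxwell compactness property in bounded weak Lipschitz domains with mixed boundary conditions.
{\em SIAM J. Math. Anal.}, 48(4):2912--2943, 2016. arXiv:1511.06697.

\bibitem{bpsN}
S.~Bauer, D.~Pauly, and M.~Schomburg.
Weck's selection theorem: The Maxwell compactness property for bounded weak Lipschitz domains with mixed boundary conditions in arbitrary dimensions.
In {\em Maxwell's Equations: Analysis and Numerics}. De Gruyter, 2019. arXiv:1809.01192.

\bibitem{costabel}
M.~Costabel.
A remark on the regularity of solutions of Maxwell's equations on Lipschitz domains.
{\em Math. Methods Appl. Sci.}, 12(4):365--368, 1990.

\bibitem{cm}
M.~Costabel and A.~McIntosh.
On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains.
{\em Math. Z.}, 265:297--320, 2010.

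\bibitem{derham}
G.~de Rham.
{\em Differentiable Manifolds}. Springer, Berlin, 1984.

\bibitem{gmm}
V.~Gol'dshtein, I.~Mitrea, and M.~Mitrea.
Hodge decompositions with mixed boundary conditions and applications to partial differential equations on Lipschitz manifolds.
{\em J. Math. Sci. (N.Y.)}, 172:347--400, 2011.

\bibitem{hlp}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya.
{\em Inequalities}. Cambridge University Press, second edition, 1952.

\bibitem{jochmann}
F.~Jochmann.
A compactness result for vector fields with divergence and curl in $L^q(\Omega)$ involving mixed boundary conditions.
{\em Appl. Anal.}, 66:189--203, 1997.

\bibitem{kuhn}
P.~Kuhn.
{\em Die Maxwellgleichung mit wechselnden Randbedingungen}.
Dissertation, Universit\"at Essen, 1999. arXiv:1108.2028.

\bibitem{lsw}
Y.-S. Lim, T.~Sprekeler, and M.~Waurick.
Revisiting Picard's proof of the Picard--Weber--Weck selection theorem.
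arXiv:2608.31054, 2026.

\bibitem{mcmullen}
C.~McMullen.
The Hausdorff dimension of general Sierpi\'nski carpets.
{\em Nagoya Math. J.}, 96:1--9, 1984.

\bibitem{mcshane}
E.~J. McShane.
Extension of range of functions.
{\em Bull. Amer. Math. Soc.}, 40:837--842, 1934.

\bibitem{picard}
R.~Picard.
An elementary proof for a compact imbedding result in generalized electromagnetic theory.
{\em Math. Z.}, 187:151--164, 1984.

\bibitem{pww}
R.~Picard, N.~Weck, and K.-J. Witsch.
Time-harmonic Maxwell equations in the exterior of perfectly conducting, irregular obstacles.
{\em Analysis (Munich)}, 21:231--263, 2001.

\bibitem{weber}
C.~Weber.
A local compactness theorem for Maxwell's equations.
{\em Math. Methods Appl. Sci.}, 2:12--25, 1980.

\bibitem{weck}
N.~Weck.
Maxwell's boundary value problem on Riemannian manifolds with nonsmooth boundaries.
{\em J. Math. Anal. Appl.}, 46:410--437, 1974.

\bibitem{witsch}
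K.-J. Witsch.
A remark on a compactness result in electromagnetic theory.
{\em Math. Methods Appl. Sci.}, 16:123--129, 1993.

\end{thebibliography}

\end{document}
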